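\documentclass[aps,pre,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Existence and stability of locked solitons in a parametrically ac-driven damped Toda lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a parametric ac drive sustains a stable traveling soliton in a weakly damped Toda lattice, whether or not the drive is staggered. For the unstaggered drive this had been predicted to be impossible. At each resonant velocity, the limiting ratio of drive amplitude to friction at which locking sets in is found in closed form. For the staggered drive it is lower than the known momentum-balance estimate by a factor exceeding $\pi/2$. Below the threshold no solution stays near the resonant soliton. Above it there are exactly two locked waves near this soliton. One is always unstable. The other is nonlinearly and exponentially stable up to a second explicit ratio, beyond which it has an oscillatory instability. The analysis covers the whole infinite chain, including the wake that returns the particles to rest.
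\end{abstract}

\maketitle

\section{INTRODUCTION}

Solitons carry energy through many anharmonic media, but friction destroys them unless the energy is resupplied \cite{McLSc}. In a lattice the supply can come from a force with zero mean, because a moving soliton meets the sites periodically and can lock to the period of the force. This mechanism was proposed for directly driven chains in Ref.~\cite{Malomed92} and studied numerically for the Toda lattice (TL) in Ref.~\cite{Finland}; see Ref.~\cite{review} for a review.

Rasmussen, Malomed, Bishop, and Gr{\o}nbech-Jensen \cite{RMBG} introduced the parametric version,
\begin{equation}
\ddot x_n+\alpha\dot x_n=e^{x_{n+1}-x_n}-e^{x_n-x_{n-1}}+\epsilon\,\sigma^n\sin(\omega t)\,x_n ,
\label{model}
\end{equation}
as a model of a chain adsorbed on a vibrating surface. Here $\alpha$ is the friction, $\epsilon$ and $\omega$ are the amplitude and frequency of the drive, and $\sigma=-1$ (staggered) or $\sigma=1$ (unstaggered). The resonant velocities found there are
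\begin{equation}
V=\omega/k,\qquad k=\pi m,\qquad \sigma=(-1)^m,\qquad m=1,2,\ldots .
\label{res}
\end{equation}
From simulations, and from a balance of the momentum received by each particle, it was concluded that the staggered drive supports a soliton above a certain threshold and that the {\em un}staggered drive never does.

Rigorous results are available for related problems. Solitons of the undriven, undamped TL are asymptotically stable \cite{MP,Miz,BHW}, and fronts have been constructed in dissipative chains without an ac drive \cite{HJM}. We know of no proof that an ac-driven soliton exists in a damped TL, and of no later revision of the conclusions of Ref.~\cite{RMBG}.

Our purpose is to settle the existence and stability of the locked soliton of Eq.~(\ref{model}) for weak friction. We use the modulation method of Refs.~\cite{PW,FP} and the linear decay estimate of Mizumachi and Pego \cite{MP}. The solvability condition turns out to be an energy balance of the kind used in Ref.~\cite{McLSc}. Two further problems must be solved. The locked soliton is a weakly damped oscillator whose damping may have either sign, and its wake contains displacements of order one over a length of order $1/\alpha$.

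We first state the result and compare it with Ref.~\cite{RMBG}. We then derive the threshold and the stability condition near the soliton. The wake is treated last.

\section{THE LOCKED SOLITONS}

Write $u=(x,p)$ with $p=\dot x$, and let $\nabla^\pm f(s)=\pm[f(s\pm1)-f(s)]$. The unperturbed soliton centered at $z=c(\kappa)t+{\rm const}$ is
\begin{equation}
U_n(z,\kappa)=\bigl(\phi(n-z),\,-c\,\phi'(n-z)\bigr),\quad
\phi(s)=\ln\frac{\cosh\kappa(s+\frac12)}{\cosh\kappa(s-\frac12)}-\kappa,\quad
c=\frac{\sinh\kappa}{\kappa}.
\label{soliton}
\end{equation}
Thus $\phi(+\infty)=0$ and $\phi(-\infty)=-2\kappa$. Fix a resonance (\ref{res}) with $V>1$ and define $\kappa_0$ by $c(\kappa_0)=V$. Left-moving waves follow from the symmetry $x_n\to-x_{-n}$.

Fix also $0<a<\kappa_0$ and put $\|v\|_z=\|e^{a(n-z)}v_n\|_{\ell^2}$. Solutions are understood to be continuous in this weighted space. We call a solution {\em soliton-like} if, for some continuous $z(t)$ and all $t\ge0$,
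\begin{equation}
\|u-U(z,\kappa_0)\|_{z}+\sup_n\bigl|\nabla^+[x_n-\phi(n-z;\kappa_0)]\bigr|\le\delta_0 .
\label{like}
\end{equation}
We call it {\em locked} if $x_n(t)=\Phi(n-Vt)$. Profiles that differ by a shift of $s=n-Vt$ by a multiple of $2/m$, that is, by whole periods of the drive, are identified. Stability refers to the norm $\|\cdot\|_{\ell^2}+\|\cdot\|_{Vt}$.

Let $\chi=1$ for odd $m$ and $\chi=0$ for even $m$, and define
\begin{equation}
\mu=\frac{\kappa\coth\kappa-1}{\kappa^2},\qquad
S=\int_0^1\coth(\kappa\eta)\,d\eta\times
\begin{cases}\sin k\eta,& m\ \text{odd},\\ 1-\cos k\eta,& m\ \text{even}.\end{cases}
\label{S}
\end{equation}
The two critical ratios, evaluated at $\kappa=\kappa_0$, are
\begin{align}
h_m&=\frac{2(\kappa\cosh\kappa-\sinh\kappa)}{\pi\kappa\sqrt{\chi+S^2}}\,\sinh\frac{\pi^2m}{2\kappa},\label{hm}\\
h_m^*&=h_m\sqrt{1+\tau_m^2},\qquad
\tau_m=\frac{(1+S^2)/\mu-2\chi}{k(1+S^2)\coth\kappa-2\chi S}.\label{hstar}
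\end{align}
For even $m$ we have $S>1$. Moreover $0<\mu<1/3$ and $2|S|\le1+S^2$, so the numerator and denominator of $\tau_m$ are positive. Hence $0<h_m<h_m^*<\infty$ for every $m$.

\medskip\noindent{\bf Theorem.} {\em Fix $m\ge1$, $\sigma=(-1)^m$, $\omega>\pi m$, and $h>0$. There is a $\delta_0>0$ such that the following holds for $\epsilon=h\alpha$ and all sufficiently small $\alpha>0$.

(i) If $h<h_m$, there is no soliton-like solution, locked or not.

(ii) If $h>h_m$, there are exactly two locked soliton-like solutions, $\Phi_+$ and $\Phi_-$. Both profiles belong to $H^2(\mathbb R)$, so they vanish ahead of the soliton and behind it. With the phases $\theta_\pm$ of Eq.~(\ref{phase}) below,
$\|\Phi_\pm'-\phi'(\cdot-\theta_\pm;\kappa_0)\|_{L^2}=O(\alpha^{1/2})$.

(iii) The wave $\Phi_-$ is unstable. The wave $\Phi_+$ is unstable if $h>h_m^*$. If $h_m<h<h_m^*$, it is nonlinearly stable, and all sufficiently small perturbations of it decay exponentially.}
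\medskip

The even values of $m$ give stable solitons under the unstaggered drive. For odd $m$ the threshold of Ref.~\cite{RMBG} reads, in the present notation, $h_m^{\rm mom}=m\sinh\kappa_0\,\sinh(\pi^2m/2\kappa_0)$. Therefore
\begin{equation}
\frac{h_m}{h_m^{\rm mom}}=\frac{2(\kappa_0\coth\kappa_0-1)}{\pi m\kappa_0\sqrt{1+S^2}}<\frac{2}{\pi m}.
\end{equation}

At the frequency $\omega=12.4$ used in that work, Eqs.~(\ref{hm}) and (\ref{hstar}) give stability windows of about $9.4<h<18$ for $m=1$ and $51<h<59$ for $m=2$. The unstaggered run reported there had $h=10$, far below threshold, which is consistent with the decay that was observed. The staggered runs with $\alpha=0.1$ and $0.18$ had $h\le2$, below both $h_1$ and $h_1^{\rm mom}$. Our small-$\alpha$ theory does not account for those runs.

\section{THE ANALYTICAL APPROACH}

Constants $C$ and $O$ symbols are uniform in $\alpha$ and in the phase $\theta_0$ introduced below. A prime on a function of $\kappa$ alone denotes $d/d\kappa$.

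\medskip{\em Neutral modes.} By Eq.~(\ref{res}), $\sigma^n\sin\omega t=-\sin k(n-Vt)$. Hence Eq.~(\ref{model}) is
\begin{equation}
\dot u={\cal F}(u)+\alpha Bu,\qquad Bu=\bigl(0,\,-p_n-h\sin[k(n-Vt)]\,x_n\bigr),
\end{equation}
where ${\cal F}$ is the Toda vector field. With $g_\pm=\tanh\kappa(s\pm\frac12)$ we have $\phi'=\kappa(g_+-g_-)$, $e^{\nabla^+\phi}=1+(1-g_+^2)\sinh^2\kappa$, and
\[
(g_+-g_-)^2=2(g_+-g_-)\coth\kappa-(1-g_+^2)-(1-g_-^2).
\]
These give the soliton's momentum $\sum p_n=-2\sinh\kappa$, its energy $H=\sinh2\kappa-2\kappa$, and
\begin{equation}
I\equiv c\int\phi'^2ds=4(\kappa\cosh\kappa-\sinh\kappa),\qquad I'=H'/c=4\kappa\sinh\kappa .
\label{I}
\end{equation}

Let $L=D{\cal F}(U)$, $e_1=\partial_zU$, and $e_2=\partial_\kappa U$. Differentiating ${\cal F}(U)=c\,\partial_zU$ gives
\begin{equation}
Le_1=c\,\partial_ze_1,\qquad Le_2=c\,\partial_ze_2+c'e_1 .
\label{e}
\end{equation}
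The displacement in $e_2$ tends to $-2$ as $n\to-\infty$. Put $\tilde e_2=e_2+(2,0)$, which decays there and satisfies the same equation as $e_2$. For the form $\Omega(v,w)=\sum_n(v^x_nw^p_n-v^p_nw^x_n)$, summation by parts gives $\Omega(e_1,e_2)=H'/c=I'$. The value of the momentum then gives
\begin{equation}
\Omega(\tilde e_2,e_1)=-I',\qquad \Omega(\tilde e_2,e_2)=-4\cosh\kappa .
\label{pair}
\end{equation}
Thus the functionals
\begin{equation}
\ell_2=\Omega(e_1,\cdot)/I',\qquad \ell_1=-\bigl[\Omega(\tilde e_2,\cdot)+4\cosh\kappa\;\ell_2\bigr]/I'
\label{ell}
\end{equation}
are bounded in the weighted norm and satisfy $\ell_ie_j=\delta_{ij}$. Let $P=e_1\ell_1+e_2\ell_2$ be the associated projection. Since $L$ is skew with respect to $\Omega$,
\begin{equation}
c\,\partial_z\ell_1+\ell_1L=c'\ell_2,\qquad c\,\partial_z\ell_2+\ell_2L=0 .
\label{adj}
\end{equation}

We use the following theorem of Mizumachi and Pego \cite{MP}; see also Refs.~\cite{Miz,BHW}. For $\kappa>0$ and $0<a<2\kappa$ there are $C,\gamma>0$ such that every solution of $\dot v=Lv$ along $z(t)=ct+{\rm const}$ with $\Omega(e_1,v)=\Omega(\tilde e_2,v)=0$ obeys
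\begin{equation}
\|v(t)\|_{z(t)}\le Ce^{-\gamma(t-t')}\|v(t')\|_{z(t')},\qquad t\ge t'.
\label{MP}
\end{equation}
In those papers $x$ has the opposite sign and the variables are $(\nabla^+x,p)$. The norms are equivalent because $\nabla^+$ is invertible on the weighted space.

\medskip{\em Modulation equations.} Set $u=U(Vt+\theta,\kappa)+v$ and $y=(\theta,\kappa)$. With $R=\nabla^+\phi(n-z)$ and $\rho=\nabla^+v^x$, the force in a spring is $e^R[1+\rho+\nu(\rho)]$, where $\nu=e^\rho-1-\rho$.

The weighted norm does not control $\rho$ far behind the soliton. We therefore introduce a temporary cutoff: for $|\rho|>\delta$ we continue $\nu$ linearly, as a $C^1$ function. Then $\nu'$ is Lipschitz and $|\nu'(\rho)|\le2\min(|\rho|,\delta)$. The number $\delta$ is small and independent of $\alpha$. We show below that the locked waves never reach the cutoff.

Define
\[
{\cal N}=\bigl(0,\nabla^-[e^R\nu(\rho)]\bigr),\qquad G={\cal N}+\alpha B(U+v),\qquad d=(1-Q)^{-1}\ell G,
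\]
where $Q_{i1}=(\partial_z\ell_i)v$ and $Q_{i2}=(\partial_\kappa\ell_i)v$. Consider, for unconstrained small $v$, the system
\begin{equation}
\dot\theta=c(\kappa)-V+d_1,\qquad\dot\kappa=d_2,\qquad \dot v=(L-P)v+G-d_1e_1-d_2e_2 .
\label{mod}
\end{equation}
By Eq.~(\ref{adj}),
\begin{equation}
\frac{d}{dt}\,\ell_1v=-\ell_1v+c'\ell_2v,\qquad \frac{d}{dt}\,\ell_2v=-\ell_2v .
\label{constraint}
\end{equation}
The set $Pv=0$ is thus invariant and attracting, and on it $U+v$ solves the lattice equation with cutoff. Conversely, by the implicit function theorem, every $u$ near a soliton in the weighted norm has locally unique coordinates $(y,v)$ with $Pv=0$. They depend smoothly on $u$, and they obey Eq.~(\ref{mod}) along solutions.

Fix $y_0=(\theta_0,\kappa_0)$, denote values at $y_0$ by a subscript $0$, and write $\|v\|$ for $\|v\|_{Vt+\theta_0}$. In the region $|y-y_0|,\|v\|,\alpha\le\delta$, Eq.~(\ref{mod}) takes the form
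\begin{equation}
\dot y=(c(\kappa)-V,0)+\alpha b(t,y)+Y,\qquad \dot v=(L_0-P_0)v+Z,\qquad b=\ell BU,
\label{split}
\end{equation}
with the following bounds, in which $C$ does not depend on $\delta$:
\begin{align}
&|Y|+{\rm Lip}_yY\le C(\alpha+\|v\|)\|v\|,\qquad {\rm Lip}_vY\le C(\alpha+\|v\|),\nonumber\\
&\|Z\|\le C\alpha+C\delta\|v\|,\qquad {\rm Lip}_yZ\le C(\alpha+\|v\|),\qquad{\rm Lip}_vZ\le C\delta .
\label{bounds}
\end{align}
Indeed, $U$, $e_i$, $\ell_i$, and $L$ are smooth in $y$ in the weighted norms, $B$ is bounded, and ${\cal N}$ has Lipschitz constant $C\delta$ in $v$. In addition, the coefficient of $F_n$ in $\ell_i(0,F)$ and its $y$ derivatives are at most $Ce^{2a(n-z)}$, because $a<\kappa_0$. Hence $\ell{\cal N}$ and its $y$ derivatives are $O(\|v\|^2)$, and its Lipschitz constant in $v$ is $O(\|v\|)$. Substitution in $Y=(1-Q)^{-1}(\alpha Qb+\alpha\ell Bv+\ell{\cal N})$ and $Z=(L-L_0-P+P_0)v+G-d_1e_1-d_2e_2$ gives Eq.~(\ref{bounds}).

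By Eqs.~(\ref{e}) and (\ref{adj}), the flow of $L_0$ preserves the kernel and the range of $P_0$. The flow of $L_0-P_0$ therefore decays on the kernel by Eq.~(\ref{MP}), and like $(1+t)e^{-t}$ on the range. Choose $T=j_0/V$, with $j_0$ an integer, so that its norm at time $T$ is at most $1/8$.

Let $\Pi:(y,v)\mapsto(\hat y,\hat v)$ be the evolution from $0$ to $T$, followed by a shift back by $j_0$ sites. Fix $\delta$ small. Then $\Pi$ is defined for $|y-y_0|,\|v\|\le\delta_1$, with some $\delta_1>0$. Variation of constants and Gronwall's inequality give
\begin{equation}
\|\hat v\|\le\tfrac12\|v\|+C\alpha .
\label{vsmall}
\end{equation}
Where $\|v\|=O(\alpha)$ they also give, with $\Delta$ denoting the difference of two points,
\begin{align}
&\|\Delta\hat v\|\le\tfrac12\|\Delta v\|+C\alpha|\Delta y|,\nonumber\\
&\hat y=\Pi_\alpha(y)+\hat Y,\qquad|\hat Y|\le C\alpha^2,\qquad|\Delta\hat Y|\le C\alpha^2|\Delta y|+C\alpha\|\Delta v\| .
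\label{map}
\end{align}
Here $\Pi_\alpha$ is the time-$T$ map of the smooth planar system obtained by dropping $Y$ from Eq.~(\ref{split}).

\medskip{\em The threshold.} Let $\bar b(y)$ be the average of $b(t,y)$ over $0\le t\le T$. Averaging turns the sums over $n$ into integrals over $s=n-z$, and Eq.~(\ref{ell}) yields
\begin{align}
I'\bar b_2&=-I+h\,{\rm Im}\bigl(e^{ik\theta}M\bigr),\label{b2}\\
I'\bar b_1&=-\int(\partial_\kappa\phi+2)\bigl[c\phi'-h\sin k(s+\theta)\,\phi\bigr]ds-4\cosh\kappa\;\bar b_2 ,\label{b1}
\end{align}
where we define
\[
M=\int e^{iks}\phi\phi'\,ds,\qquad N=\int e^{iks}\phi'\,ds .
\]
Equation (\ref{b2}) is the balance of energy. The momentum balance of Ref.~\cite{RMBG} contains $N$ in place of $M$.

To evaluate the integrals, continue $\phi$ to the strip $0\le{\rm Im}\,s\le\pi/\kappa$, cut along $s=\eta+i\pi/2\kappa$, $|\eta|\le\frac12$. It takes equal values on the two edges of the strip. On the lower and upper banks of the cut it equals $\Lambda(\eta)-\kappa\pm i\pi$, where
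\[
\Lambda(\eta)=\ln\sinh\kappa(\tfrac12+\eta)-\ln\sinh\kappa(\tfrac12-\eta).
\]
The jumps of $\phi$ and $\phi^2/2$ are thus $2\pi i$ and $2\pi i(\Lambda-\kappa)$. We contract the boundary of the strip to a loop around the cut, integrate by parts, and collapse the loop, obtaining
\[
(N,M)=\frac{\pi k}{\sinh(\pi k/2\kappa)}\int_{-1/2}^{1/2}e^{ik\eta}\,(1,\ \Lambda-\kappa)\,d\eta .
\]
The function $\Lambda$ is odd, and another integration by parts gives
\[
\int_{-1/2}^{1/2}\Lambda\sin k\eta\,d\eta=\frac{2\kappa}{k}\int_0^1\Bigl[\cos k\bigl(\eta-\tfrac12\bigr)-\cos\frac k2\Bigr]\coth\kappa\eta\,d\eta .
\]
For $k=\pi m$ it follows that, with a common sign,
\begin{equation}
N=\pm\frac{2\pi\chi}{\sinh(\pi k/2\kappa)},\qquad M=\pm\frac{2\pi\kappa\,(-\chi+iS)}{\sinh(\pi k/2\kappa)} .
\label{MN}
\end{equation}
So $N$ vanishes for the unstaggered drive but $M$ does not, and $I/|M|=h_m$ at $\kappa_0$.

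We can now prove (i). A soliton-like solution has coordinates with $|\kappa-\kappa_0|+\|v\|_z\le C\delta_0$, and it does not reach the cutoff if $\delta_0$ is small. Apply Eq.~(\ref{vsmall}) on each interval $[jT,(j+1)T]$, with $\theta_0=\theta(jT)$. Recentering the weight at each step costs a factor less than $3/2$, so $\|v\|=O(\alpha)$ for large $j$. By Eq.~(\ref{map}), we then have
\[
\hat\kappa-\kappa=\alpha T\bigl[\bar b_2(\theta,\kappa_0)+O(\delta_0+\alpha)\bigr].
\]
For $h<h_m$ the right side is negative and bounded away from zero, uniformly in $\theta$. Thus $\kappa$ leaves the neighborhood of $\kappa_0$, a contradiction.

For $h>h_m$, the function $\bar b_2(\theta,\kappa_0)$ has two zeros modulo $2/m$, both simple. They are given by
\begin{equation}
he^{ik\theta_\pm}M=I(i\mp\tau),\qquad\tau=\sqrt{h^2/h_m^2-1},\qquad\partial_\theta\bar b_2=\mp kI\tau/I' .
\label{phase}
\end{equation}
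By Eqs.~(\ref{vsmall}) and (\ref{map}), the equation $\hat v=v$ has a unique solution $v(y)$, whose size and Lipschitz constant are $O(\alpha)$. The remaining fixed-point conditions, $\hat\theta-\theta=0$ and $(\hat\kappa-\kappa)/\alpha=0$, read
\[
\Bigl(T(c-V),\ \int_0^Tb_2\bigl(t,\theta+(c-V)t,\kappa\bigr)dt\Bigr)=O(\alpha),
\]
where the right side also has Lipschitz constant $O(\alpha)$. At $y_0$ the left side equals $(0,T\bar b_2)$, and its Jacobian determinant is $-T^2c'\partial_\theta\bar b_2$, with $c'>0$.

If $\bar b_2(y_0)\ne0$, there is no fixed point near $y_0$. If $\theta_0=\theta_\pm$, the contraction principle gives exactly one fixed point in an $\alpha$-independent neighborhood, and it satisfies
\begin{equation}
|y-y_0|+\|v\|=O(\alpha).
\label{close}
\end{equation}
Every locked soliton-like solution gives a fixed point of $\Pi$. By compactness in $\theta_0$ modulo $2/m$, there are at most two such solutions when $\delta_0$ is small.

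At either fixed point, Eq.~(\ref{constraint}) forces $Pv=0$. Evolution for a time $1/V$ followed by a shift of one site commutes with $\Pi$ and preserves Eq.~(\ref{close}), so by uniqueness it also fixes this point. We have thus obtained two solutions $x_n=\Phi_\pm(n-Vt)$ of the equation with cutoff.

\medskip{\em Stability near the soliton.} Let $\theta_0=\theta_\pm$ and $J=D\Pi_\alpha(y_0)$. First-order expansion and Liouville's formula give
\begin{equation}
J=\begin{pmatrix}1+O(\alpha)&Tc'+O(\alpha)\\ \alpha T\partial_\theta\bar b_2+O(\alpha^2)&1+O(\alpha)\end{pmatrix},\qquad
\det J=1+\alpha T\Gamma+O(\alpha^2),
\label{J}
\end{equation}
where $\Gamma=\partial_\theta\bar b_1+\partial_\kappa\bar b_2$. The eigenvalues are $1\pm T(\alpha c'\partial_\theta\bar b_2)^{1/2}+O(\alpha)$. By Eq.~(\ref{phase}), $J$ is a saddle at $\theta_-$. At $\theta_+$ its eigenvalues are complex, with modulus $(\det J)^{1/2}$.

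To find $\Gamma$, differentiate Eq.~(\ref{b1}) in $\theta$ and integrate by parts, using $[(\partial_\kappa\phi+2)\phi]'=\partial_\kappa(\phi\phi')+2\phi'$. At a zero of $\bar b_2$,
\begin{align*}
I'\partial_\theta\bar b_1&=-h\,{\rm Im}\bigl[e^{ik\theta}(M'+2N)\bigr]-4\cosh\kappa\;\partial_\theta\bar b_2,\\
I'\partial_\kappa\bar b_2&=-I'+h\,{\rm Im}\bigl(e^{ik\theta}M'\bigr).
\end{align*}
The terms with $M'$ cancel in the sum. Equations (\ref{I}) and (\ref{MN}) give $I/I'=\kappa\mu$ and $N/M=-\chi(1+iS)/[\kappa(1+S^2)]$. At $\theta_+$ we therefore find
\begin{equation}
\Gamma=-1+\mu k\tau\coth\kappa_0+2\mu\chi\,\frac{1-\tau S}{1+S^2}.
\label{Gamma}
\end{equation}
This is negative for $\tau<\tau_m$ and positive for $\tau>\tau_m$, which is the origin of Eq.~(\ref{hstar}).

It remains to check that the remainders in Eq.~(\ref{map}) cannot change a rate of order $\alpha$. When $\Delta\kappa$ is rescaled by $\alpha^{-1/2}$, $J$ becomes $1+\alpha^{1/2}J_1+O(\alpha)$, where $J_1$ is a fixed matrix with distinct eigenvalues. Hence $J$ can be brought to real normal form by a uniformly well-conditioned change of the rescaled variables. Let $|\Delta y|_\alpha$ be the Euclidean norm of the new coordinates in the complex case, and the sum of their moduli in the saddle case. It is uniformly equivalent to $|\Delta\theta|+\alpha^{-1/2}|\Delta\kappa|$.

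Now $\Pi_\alpha$ is $(\theta+T(c-V),\kappa)$ plus $\alpha$ times a smooth map. In a region of the form (\ref{close}), the upper right entry of $D\Pi_\alpha-J$ is thus $O(\alpha)$ and the other entries are $O(\alpha^2)$. With $W=\alpha^{1/4}\Delta v$, Eq.~(\ref{map}) gives
\begin{equation}
|\Delta\hat y-J\Delta y|_\alpha\le C\alpha^{3/2}|\Delta y|_\alpha+C\alpha^{1/4}\|W\|,\qquad
\|\hat W\|\le\tfrac12\|W\|+C\alpha^{5/4}|\Delta y|_\alpha .
\label{cone}
\end{equation}
If $\theta_0=\theta_+$ and $\Gamma<0$, the distance $|\Delta y|_\alpha+\|W\|$ to the fixed point contracts in each period by the factor $1+\alpha T\Gamma/2+O(\alpha^{5/4})<1$.

In the other cases ($\theta_-$, or $\theta_+$ with $\Gamma>0$), let $A_u$ and $A_s$ be the norms of the expanding and contracting components of $\Delta y$, with $A_s=0$ in the complex case. Put ${\cal E}=A_u-A_s-\|W\|$. By Eq.~(\ref{cone}), ${\cal E}>0$ implies $\hat{\cal E}\ge(1+c_1\alpha){\cal E}$ for some $c_1>0$, as long as the orbit stays in the region.

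An infinitesimal perturbation $\Delta u=e_1\Delta\theta+e_2\Delta\kappa$ in an expanding direction has ${\cal E}>0$, since $v$ and $Q$ are $O(\alpha)$ at the fixed point. Finitely supported sequences are dense in the weighted space. Hence there are arbitrarily small, finitely supported perturbations with ${\cal E}>0$, and they leave a fixed neighborhood of the wave.

\medskip{\em The rest state.} To remove the cutoff we need the linearization of Eq.~(\ref{model}) about $x=0$. On traveling waves it acts as
\[
{\cal L}=V^2\partial_s^2-\alpha V\partial_s-\nabla^-\nabla^++\epsilon\sin ks .
\]
Let $L^2_a$ and $H^j_a$ be the spaces on $\mathbb R$ with weight $e^{as}$. Let $\|f\|_\pm$ be the $L^2$ norm of $(\alpha+|q|)^{\pm1}$ times the Fourier transform of $f$.

\medskip\noindent{\bf Lemma.} {\em For small $\alpha$, the evolution linearized about $x=0$ decays exponentially in the $\ell^2$ operator norm, at a rate depending on $\alpha$. The operator ${\cal L}$ is invertible from $H^2$ to $L^2$ and from $H^2_a$ to $L^2_a$. The two inverses agree on $L^2\cap L^2_a$, and}
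\begin{equation}
\|{\cal L}^{-1}f\|_{H^2_a}\le C\|f\|_{L^2_a},\qquad\|{\cal L}^{-1}f\|_+\le C\|f\|_- .
\label{lemma}
\end{equation}

{\em Proof.} On the series $x_n=\sum_ja_je^{\lambda t+iqn+ij(kn-\omega t)}$, with $q$ real, the linearized equation acts as the tridiagonal matrix
\begin{equation}
D_ja_j+\frac{\epsilon}{2i}(a_{j-1}-a_{j+1}),\qquad D_j=(\lambda-ij\omega)^2+\alpha(\lambda-ij\omega)+\varpi_j^2,
\label{tri}
\end{equation}
where $\varpi_j=2|\sin\frac12(q+jk)|$. If the $D_j$ with $j\ne0$ are bounded away from zero, eliminating the corresponding $a_j$ leaves the scalar
\begin{equation}
E=D_0-\tfrac14\epsilon^2\bigl(D_1^{-1}+D_{-1}^{-1}\bigr)+O(\alpha^3).
\label{E}
\end{equation}
When $\lambda$ and $\varpi_0$ are $O(\alpha)$, this becomes
\begin{equation}
E=\lambda^2+\alpha\lambda+\varpi_0^2+\beta\epsilon^2+O(\alpha^3),\qquad\beta=\frac1{2(\omega^2-4\chi)}>0 .
\label{E0}
\end{equation}
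For $\chi=1$, $\beta\epsilon^2$ is the restoring coefficient obtained by averaging in Ref.~\cite{RMBG}.

The Fourier amplitudes at $q$ and $q+\pi$ obey a finite periodic system of ordinary differential equations. A Floquet exponent with ${\rm Re}\,\lambda\ge0$ would give an $\ell^2$ null vector of the matrix (\ref{tri}). This requires $|D_j|\le\epsilon$ for some $j$, and after relabeling we may take $j=0$. Then $\lambda=\pm i\varpi_0+O(\alpha^{1/2})$.

For odd $m$ and $|j|=1$ we have $\varpi_0+\varpi_j\le2\sqrt2<\pi<\omega$. For all other $j\ne0$ we have $\varpi_0+\varpi_j\le4<2\pi<|j|\omega$. So the remaining $D_j$ are bounded away from zero, and $E=0$. Equation (\ref{E}) then gives
\[
|\lambda+\alpha/2-i\varpi_0|\;|\lambda+\alpha/2+i\varpi_0|=O(\alpha^2).
\]
Both factors are at least $\alpha/2$, so both are $O(\alpha)$, and so are $\lambda$ and $\varpi_0$. But the roots of the quadratic in Eq.~(\ref{E0}) have real parts at most $-c_2\alpha$ with $c_2>0$, which contradicts $E=0$. All Floquet multipliers thus lie inside the unit circle, and compactness in $q$ gives the decay in $\ell^2$.

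In the norm $\|\cdot\|_{Vt}$ the free harmonic lattice decays exponentially, because $|{\rm Im}\,2\sin\frac12(q+ia)|\le2\sinh(a/2)<Va$. This decay persists, uniformly, under the $O(\alpha)$ perturbation.

Now add a force $f(n-Vt)$, with $f$ in $L^2$ or $L^2_a$. In the corresponding norm there is exactly one solution bounded for all $t\in\mathbb R$, and in both cases it is the same Duhamel integral from $t=-\infty$. By uniqueness it has the form $\psi(n-Vt)$, with ${\cal L}\psi=f$. This proves invertibility, agreement of the inverses, and the first bound in Eq.~(\ref{lemma}).

For the second bound, note that the Fourier transform turns ${\cal L}$ into the matrices (\ref{tri}) with $\lambda=-iVq$ and $|q|\le k/2$. There $|D_j|\ge(V^2-1)(q+jk)^2$. For $|q|\ge K\alpha$, with $K$ large, Eq.~(\ref{E}) gives $|E|\ge\frac12(V^2-1)q^2$. For $|q|\le K\alpha$, Eq.~(\ref{E0}) gives
\[
E=(1-V^2)q^2-i\alpha Vq+\beta h^2\alpha^2+O(\alpha^3),
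\]
whose leading part has no real zero. Hence $|E|\ge C^{-1}(\alpha+|q|)^2$ throughout.

Divide row $j$ and column $j$ of the matrix by $\alpha+|q+jk|$. The block with $j\ne0$ then has a bounded inverse, its coupling to $j=0$ is bounded, and the remaining scalar $E/(\alpha+|q|)^2$ is bounded away from zero. The rescaled matrix therefore has a uniformly bounded inverse. Integration over $q$ completes the proof. $\Box$

\medskip{\em The wake.} Let $\Phi=\Phi_\pm$, $\phi_0(s)=\phi(s-\theta_\pm;\kappa_0)$, and $w=\Phi-\phi_0$. By Eq.~(\ref{close}), $\|w\|_{H^1_a}=O(\alpha)$. The strain $R$ of the modulated soliton and $R_0=\nabla^+\phi_0$ satisfy
\[
|R-R_0|\le C\alpha e^{-\kappa_0|s|},\qquad |e^R-1|\le Ce^{-\kappa_0|s|}.
\]
Since $\rho=\nabla^+w+R_0-R$, the spring force can be written as
\[
e^R[1+\rho+\nu(\rho)]=e^{R_0}+\nabla^+w+\nu(\nabla^+w)+{\cal R},\qquad|{\cal R}|\le Ce^{-\kappa_0|s|}\bigl(\alpha+|\nabla^+w|\bigr).
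\]
Thus ${\cal R}$ is $O(\alpha)$ in both $L^2$ and $L^2_a$. From here on we treat it as a given function.

Choose a smooth $\zeta_1$ equal to $2\kappa_0$ on $(-\infty,-1]$ and to $0$ on $[0,\infty)$. Put $\zeta(s)=\zeta_1(\alpha s)$, $\tilde\phi=\phi_0+\zeta$, and $\psi=\Phi-\tilde\phi$. The equation of motion becomes
\begin{align}
{\cal L}\psi&=\nabla^-\bigl[\nu(\nabla^+\psi+\nabla^+\zeta)+{\cal R}\bigr]+f,\label{wake}\\
f&=\alpha V\tilde\phi'-\epsilon\sin(ks)\,\tilde\phi-V^2\zeta''+\nabla^-\nabla^+\zeta .\nonumber
\end{align}
Here $f\in L^2\cap L^2_a$, and $\|\tilde\phi\|_{L^2}=O(\alpha^{-1/2})$, $\|\tilde\phi'\|_{L^1}=O(1)$, $\|\zeta'\|_{L^2}=O(\alpha^{1/2})$. For any function $g$,
\[
\|g'\|_-,\ \|\nabla^-g\|_-\le\|g\|_{L^2},\qquad\|g\|_-\le C\alpha^{-1/2}\|g\|_{L^1},\qquad\|\nabla^+g\|_{L^2}\le\|g\|_+ .
\]
Using $-k\sin(ks)\,\tilde\phi=(\tilde\phi\cos ks)'-\tilde\phi'\cos ks$, we obtain $\|f\|_-=O(\alpha^{1/2})$.

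Solve Eq.~(\ref{wake}) by iteration, starting from zero. By the Lemma, the iterates lie in $H^2\cap H^2_a$. Since $|\nu'|\le2\delta$, the iteration is a contraction both in $H^2_a$ and in the norm $\|\cdot\|_+$, provided $\delta$ was chosen small. Its limit in $H^2_a$ is the unique solution there, namely $\psi$. Hence
\begin{equation}
\|\psi\|_+=O(\alpha^{1/2}),\qquad\sup_s|\nabla^+w|\le\|w'\|_{L^2}=O(\alpha^{1/2}).
\end{equation}
It follows that $|\rho|=O(\alpha^{1/2})<\delta$ everywhere. The cutoff is never reached, and $\Phi$ is an exact soliton-like solution of Eq.~(\ref{model}). Moreover $\Phi=\tilde\phi+\psi\in H^1$, and the equation of motion gives $\Phi\in H^2$. This proves (ii).

Finally, let $\Delta u$ be the difference between a solution of Eq.~(\ref{model}) and one of the two waves. As long as $\Delta u$ is small in both norms, the cutoff is not reached and Eq.~(\ref{cone}) applies. This proves the instability statements in (iii).

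In the stable case, fix $\alpha$. As long as $\|\Delta u\|_{\ell^2}\le\delta_2$, with $\delta_2$ small, $\|\Delta u\|_{Vt}$ decays exponentially and is bounded by a multiple of its initial value. The difference obeys the equation linearized about $x=0$, with the added force
\[
\nabla^-\bigl[(\Theta_n-1)\nabla^+\Delta x_n\bigr],\qquad\Theta_n=\int_0^1\exp\bigl[\nabla^+\Phi_+(n-Vt)+\eta\nabla^+\Delta x_n\bigr]d\eta .
\]
Choose $s_0$ so that $|\nabla^+\Phi_+|\le\delta_2$ for $s<-s_0$. Splitting the chain at $s=-s_0$, we bound the $\ell^2$ norm of this force by
\[
C\delta_2\|\Delta u\|_{\ell^2}+Ce^{as_0}\|\Delta u\|_{Vt}.
\]
Take $\delta_2$ small in terms of the $\ell^2$ decay constants of the Lemma. Duhamel's formula and Gronwall's inequality then give, for some $C_\alpha,\gamma_\alpha>0$,
\begin{equation}
\|\Delta u(t)\|_{\ell^2}+\|\Delta u(t)\|_{Vt}\le C_\alpha e^{-\gamma_\alpha t}\bigl(\|\Delta u(0)\|_{\ell^2}+\|\Delta u(0)\|_0\bigr).
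\end{equation}
For small initial data the bound $\delta_2$ is therefore never attained, and the estimate holds for all $t\ge0$. This completes the proof of the Theorem. $\Box$

\section{CONCLUSION}

We have proved that staggered and unstaggered parametric drives both sustain exact, stable solitons in the weakly damped TL, at every supersonic resonance. In the limit of weak friction, stable locking occurs in the finite window $h_m<\epsilon/\alpha<h_m^*$, whose ends are given by Eqs.~(\ref{hm}) and (\ref{hstar}).

Both ends of the window have a simple interpretation, which was not used in the proof. A soliton can pass surplus momentum to a long shelf, as is familiar for the Korteweg--de Vries equation \cite{KN}, so the momentum given to each particle during its passage need not balance. This is why the vanishing of $N$ does not prevent locking. The destabilizing term $\mu k\tau\coth\kappa_0$ in Eq.~(\ref{Gamma}) comes from the second pairing in Eq.~(\ref{pair}). An oscillating soliton changes its momentum and its total displacement, and so emits long waves. Those that follow it have negative energy in its frame, and their emission feeds the oscillation, as in the anomalous Doppler effect \cite{LK}.

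The results concern waves near a single soliton on the infinite chain, with $\omega$ and $h$ fixed as $\alpha\to0$. We have not estimated how small $\alpha$ must be. The borderline values $h=h_m$ and $h=h_m^*$, and the long-time outcome of the oscillatory instability, remain open.

\end{document}
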